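\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[mathscr]{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Shape}{\mathscr{S}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfM}{\mathsf{M}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
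\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The maximal height of periodic polynuclear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the law of the maximal height of an initially flat polynuclear growth interface on a ring, for every time and every circumference.
Equivalently, we solve geometric last passage percolation between the two ends of a finite cylinder.
On the relaxation time scale the maximum converges to a one-parameter family of distributions, each given by a single contour integral of an infinite product.
We give a second, dual, product formula for this family and prove that it interpolates between the Gumbel and the Gaussian laws.
The proof rests on a linearization of the transfer matrix that runs around the cylinder: for environments with passage time at most $k$, it is the $k$-th exterior power of an explicit one-particle matrix.
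This also gives a determinantal formula for the passage time between two arbitrary periodic boundaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The polynuclear growth model}

Polynuclear growth (PNG) is a random evolution of a one-dimensional interface and one of the basic solvable models in the Kardar--Parisi--Zhang (KPZ) class \cite{PS,J03}. We consider its discrete version on a ring. Fix $p\in(0,1)$ and $N\ge1$. The heights $h(t,n)$ are indexed by $t\in\N=\{0,1,\dots\}$ and $n\in\Z/2N\Z$ with $n\equiv t \pmod 2$, and they evolve by
\begin{equation}\label{eq:PNG}
h(0,n)=0,\qquad h(t,n)=\max\{h(t-1,n-1),\,h(t-1,n+1)\}+c(t,n).
\end{equation}
The variables $c(t,n)$ are independent, with $\Prob(c(t,n)=m)=(1-p^2)p^{2m}$ for $m\in\N$. The subject of this paper is the \emph{maximal height}
\[
M_{N,T}=\max_n h(T,n).
\]

On the infinite line, the height of a flat interface has GOE Tracy--Widom fluctuations \cite{BR}, and its profile converges to the Airy$_1$ process \cite{Sa,BFS}. On a ring the correlation length reaches the size of the system at the \emph{relaxation time} $T\asymp N^{3/2}$. This regime has been studied by the Bethe ansatz, mainly for the totally asymmetric simple exclusion process (TASEP). Derrida and Lebowitz \cite{DL} computed the large deviations of the current. Prolhac \cite{Pr} and Baik and Liu \cite{BL18} found the limiting law of the height at one point, which crosses over from Tracy--Widom to Gaussian \cite{BLS}. Joint laws at finitely many points were obtained in \cite{BL19,BL21}, and in \cite{Liao} for discrete time. These results are contour integrals of Fredholm determinants, with one integration variable for each point observed.

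Less is known about the maximum, which depends on all points at once. For a droplet it reduces by time reversal to the height of a flat interface at one point; see \cite{J03}. For flat interfaces on a finite substrate, extreme heights were studied by scaling arguments and simulation in \cite{RCPS}. Majumdar and Comtet \cite{MC} found the law of the maximum relative to the mean height in the stationary state. On the line, Quastel and Remenik \cite{QR} expressed the law of the maximum of the Airy$_1$ process over an interval as a Fredholm determinant, and Ferrari and Liu \cite{FL} extracted its decay rate for long intervals and high thresholds. To our knowledge, the law of the maximal height of a flat KPZ interface on a ring has not been determined, either at finite size or on the relaxation time scale.

\subsection{Overview}

We solve this problem for the model \eqref{eq:PNG}. Theorem~\ref{thm:exact} gives the law of $M_{N,T}$ for all $N$ and $T$, and Theorem~\ref{thm:limit} gives its limit on the relaxation time scale. The answer is simpler than the law of the height at a single point, since a product takes the place of the Fredholm determinant.

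We do not follow the interface in time. We condition on $M_{N,T}\le k$ and follow its $k$ level lines around the space-time cylinder. They form a system of $k$ interacting particles with state spaces $\mathcal X_i$ and transfer matrices $W_i$. We linearize this system by explicit isomorphisms $J_i$ for which the diagram
\begin{equation}\label{eq:diagram}
\begin{CD}
\bigwedge^k\mathcal H_i @>{J_i}>> \C^{\mathcal X_i}\\
@V{\bigwedge^k\sfU_i}VV @VV{W_i}V\\
\bigwedge^k\mathcal H_{i-1} @>{J_{i-1}}>> \C^{\mathcal X_{i-1}}
\end{CD}
\end{equation}
commutes. Here $\sfU_i$ acts on a single particle, and the two ends of the cylinder enter as its two boundary conditions.

The maps $J_i$ are determinants whose $r$-th row carries $r-1$ differences. Determinants of this kind go back to Sch\"utz \cite{Sch}. They were used for last passage percolation by Johansson \cite{J10}, and Dieker and Warren \cite{DW} derived them from the Robinson--Schensted--Knuth correspondence. Our observation is that they are compatible with two arbitrary boundaries at the same time, so that one can take a trace around the cylinder.

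\subsection{Last passage percolation on a cylindrical lattice}\label{subs:LPP}

Fix $N,N'\ge1$. A \emph{periodic skew shape} is a set
\[
\Shape=\{(i,j)\in\Z^2\mid a_i\le j<b_i\},
\]
where $(a_i)_{i\in\Z}$ and $(b_i)_{i\in\Z}$ are weakly decreasing integer sequences with $a_i\le b_i$, $a_{i+N}=a_i-N'$ and $b_{i+N}=b_i-N'$. It is a finite region of the cylinder $\Z^2/\Z(N,-N')$. Fix positive parameters $\alpha_i=\alpha_{i+N}$ and $\gamma_j=\gamma_{j+N'}$ with $\alpha_i\gamma_j<1$.

An \emph{environment} is a function $c\colon\Shape\to\N$ invariant under translation by $(N,-N')$. We choose its values on one period independently, with $\Prob(c(i,j)=m)=(1-\alpha_i\gamma_j)(\alpha_i\gamma_j)^m$. The \emph{last passage time} $L(\Shape)$ is the largest sum of $c$ over a subset of $\Shape$ that is a chain in the coordinatewise order of $\Z^2$.

\begin{definition}[One-particle monodromy]\label{def:monodromy}
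Fix $k\ge1$. Set $D\phi(j)=(\phi(j+1)-\phi(j))/\gamma_j$, and let $\mathcal H_i$ be the space of complex functions on $\{a_i,\dots,b_i+k-1\}$. The map $\sfU_i\colon\mathcal H_i\to\mathcal H_{i-1}$ acts on $\phi$ in three steps.
\begin{enumerate}
\item Form $\psi(j)=\phi(j)+\alpha_i\sum_{a_i\le l<j}\gamma_l\phi(l)$ for $a_i\le j\le b_i+k-1$.
\item Extend $\psi$ to all $j\ge a_i$ by requiring $D^k\psi(j)=0$ for $j\ge b_i$.
\item Restrict $\psi$ to $\{a_{i-1},\dots,b_{i-1}+k-1\}$.
\end{enumerate}
Let $\mathsf S\colon\mathcal H_0\to\mathcal H_N$ be the shift $\mathsf S\phi(j)=\phi(j+N')$. The \emph{monodromy} is $\sfM_k=\sfU_1\cdots\sfU_N\mathsf S$, a square matrix of size $b_0-a_0+k$.
\end{definition}

The next theorem plays on the cylinder the role that Gessel's determinant \cite{Ge} plays for a rectangle.

\begin{theorem}\label{thm:general}
For every periodic skew shape and every $k\ge1$,
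\[
\Prob(L(\Shape)\le k)=\prod_{i=1}^N\prod_{j=a_i}^{b_i-1}(1-\alpha_i\gamma_j)\cdot[z^k]\det(1+z\sfM_k).
\]
\end{theorem}

The proof of Theorem~\ref{thm:general} is given in Section~\ref{sec:transfer}.

\subsection{Main results}

When both boundaries are flat, the spectrum of the monodromy is explicit. For $k,T\ge1$ define $\chi=\chi_{k,T}$ by
\begin{equation}\label{eq:chi}
\chi(\lambda)=(-p)^k\,\frac{v^{k+1}(1-pv)^{T-1}-v^{-k-1}(1-p/v)^{T-1}}{v-v^{-1}},
\qquad \lambda=(1-pv)(1-p/v).
\end{equation}
The quotient is a Laurent polynomial invariant under $v\mapsto 1/v$, and $\chi$ is a monic polynomial in $\lambda$ of degree $k+T-1$. For $|u|<1$, let $v(u)$ be the unique solution of
\begin{equation}\label{eq:v}
(1-pv)(1-p/v)=(1-p)^2u,\qquad |v|<1.
\end{equation}
Unless stated otherwise, $\oint$ is taken counterclockwise over a circle centered at $0$ of radius less than $1$.

\begin{theorem}[Exact law of the maximum]\label{thm:exact}
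Let $N,T,k\ge1$, and let $\lambda_1,\dots,\lambda_{k+T-1}$ be the roots of $\chi_{k,T}$, listed with multiplicity. Then
\begin{equation}\label{eq:exact1}
\Prob(M_{N,T}\le k)=(1-p^2)^{NT}\,e_k(\lambda_1^N,\dots,\lambda_{k+T-1}^N),
\end{equation}
where $e_k$ is the elementary symmetric polynomial. Equivalently, writing $v=v(u)$,
\begin{equation}\label{eq:exact2}
\Prob(M_{N,T}\le k)=\oint\prod_{u^N=z}\left[\Bigl(\frac pv\Bigr)^{k}\Bigl(\frac{1-p^2}{1-pv}\Bigr)^{T-1}\frac{1-p^2}{1-v^2}
\left(1-v^{2k+2}\Bigl(\frac{1-pv}{1-p/v}\Bigr)^{T-1}\right)\right]\frac{dz}{2\pi\ii z}.
\end{equation}
\end{theorem}

To describe the scaling limit, let $\Li_s(z)=\sum_{n\ge1}z^n/n^s$ and set, as in \cite{BL18},
\[
A_1(z)=-\frac{\Li_{3/2}(z)}{\sqrt{2\pi}},\qquad A_2(z)=-\frac{\Li_{5/2}(z)}{\sqrt{2\pi}}.
\]

\begin{definition}
For $\tau>0$ and $x\in\R$, define
\begin{equation}\label{eq:F}
F_\tau(x)=\oint\mathcal E(z)\,\frac{dz}{2\pi\ii z},\qquad
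\mathcal E(z)=\frac{e^{xA_1(z)+\tau A_2(z)}}{\sqrt{1-z}}
\prod_{\substack{e^{-\xi^2/2}=z\\ \re\xi>0}}\Bigl(1-e^{\frac23\tau\xi^3-2x\xi}\Bigr).
\end{equation}
\end{definition}

\begin{theorem}[Relaxation time scale]\label{thm:limit}
For every $\tau>0$, the function $F_\tau$ is a real analytic distribution function. Fix $p\in(0,1)$ and let $N,T\to\infty$ with
\begin{equation}\label{eq:scaling}
\frac{1+p}{4\sqrt{2p}}\cdot\frac{T}{N^{3/2}}\longrightarrow\tau.
\end{equation}
Then, for every $x\in\R$,
\[
\Prob\left(M_{N,T}\le\frac{pT+x\sqrt{2pN}}{1-p}\right)\longrightarrow F_\tau(x).
\]
\end{theorem}

\begin{remark}
The factor $e^{xA_1+\tau A_2}$ and the solutions of $e^{-\xi^2/2}=z$ also occur in the one-point laws of \cite{Pr,BL18}. There these solutions index the rows and columns of an infinite matrix, whereas in \eqref{eq:F} they do not interact.
\end{remark}

\subsection{From Gumbel to Gaussian}

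The two formulas in Theorem~\ref{thm:exact} come from expanding one resultant over the roots of either of its two polynomials. This duality survives in the limit. Set
\[
\theta(b)=\frac1\pi\Bigl(xb+\frac{\tau b^3}{3}\Bigr).
\]
For each integer $j\ge1$, the equation $\theta(b)=j$ has a unique positive solution $\beta_j$. Its other two solutions are
\[
\beta_j^\pm=-\frac{\beta_j}2\pm\ii\sqrt{\frac{3x}\tau+\frac{3\beta_j^2}4}.
\]
Define
\begin{gather}
\label{eq:Pi}
\Pi(z)=\bigl(1-z^{-1}e^{-3x/(2\tau)}\bigr)\prod_{j\ge1}\bigl(1-ze^{-\beta_j^2/2}\bigr)\bigl(1-z^{-1}e^{(\beta_j^+)^2/2}\bigr)\bigl(1-z^{-1}e^{(\beta_j^-)^2/2}\bigr),\\
\label{eq:K}
K=\lim_{B\to\infty}\int_0^B b\,\Bigl(\frac12-\theta(b)+\max\{\lfloor\theta(b)\rfloor,0\}\Bigr)\,db.
\end{gather}

\begin{theorem}[Dual formula]\label{thm:dual}
For all $\tau>0$ and $x\in\R$ we have $\mathcal E(z)=e^{-K}\Pi(z)$ on $0<|z|<1$. Hence
\[
F_\tau(x)=e^{-K}\oint\Pi(z)\,\frac{dz}{2\pi\ii z},
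\]
where the circle may have any positive radius. If $x>0$, then
\begin{equation}\label{eq:KAiry}
K=-(2\tau)^{-2/3}\sum_{n\ge1}n^{-5/3}\Ai'\bigl((2n)^{2/3}\tau^{-1/3}x\bigr).
\end{equation}
\end{theorem}

Up to normalization, the series \eqref{eq:KAiry} is the one found by Ferrari and Liu \cite{FL} for the Airy$_1$ process. The dual formula is suited to small $\tau$ and \eqref{eq:F} to large $\tau$. Together they identify both ends of the family.

\begin{theorem}[Crossover]\label{thm:crossover}
Fix $s\in\R$.
\begin{enumerate}
\item[(I)] For small $\tau$, let $\sigma_\tau>0$ solve $-\Ai'(\sigma_\tau)=(2\tau)^{2/3}$, so that $\sigma_\tau\sim(\log(1/\tau))^{2/3}$. Then
\[
\lim_{\tau\to0}F_\tau\Bigl(2^{-2/3}\tau^{1/3}\bigl(\sigma_\tau+s\,\sigma_\tau^{-1/2}\bigr)\Bigr)=e^{-e^{-s}}.
\]
\item[(II)] We have
\[
\lim_{\tau\to\infty}F_\tau\Bigl(-\tau+\frac{\pi^{1/4}}{\sqrt2}\,s\sqrt\tau\Bigr)=\frac1{\sqrt{2\pi}}\int_{-\infty}^se^{-r^2/2}\,dr.
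\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:exact} is proved in Section~\ref{sec:flat}, Theorems~\ref{thm:limit} and~\ref{thm:dual} in Sections~\ref{sec:limit} and~\ref{sec:dual}, and Theorem~\ref{thm:crossover} in Section~\ref{sec:crossover}.

\subsection{Discussion}

The law $F_\tau$ does not depend on $p$. We expect it to describe the maximal height of every flat periodic model in the KPZ class, and to be the law of the maximum of the limiting field of \cite{BL21} with flat initial data. We do not prove either statement. The second would need tightness of the whole height profile.

The two boundaries in Theorem~\ref{thm:general} are arbitrary. It would be interesting to take its scaling limit for curved boundaries, since this should give the probability that the limiting periodic interface, started from a general profile, lies below a general curve.

\section{Preliminaries}

\subsection{Polylogarithms}

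Fractional powers and logarithms are principal. We use Lipschitz's summation formula
\begin{equation}\label{eq:Lipschitz}
\sum_{m\in\Z}(w+2\pi\ii m)^{-s}=\frac1{\Gamma(s)}\sum_{n\ge1}n^{s-1}e^{-nw},\qquad s>1,\quad \re w>0.
\end{equation}
We also use the expansion $\Li_s(e^{-w})=\Gamma(1-s)w^{s-1}+\sum_{n\ge0}\zeta(s-n)(-w)^n/n!$, valid for nonintegral $s$, $\re w>0$ and $|w|<2\pi$; see \cite[\S25.12]{DLMF}. With $w=\xi^2/2$ it gives
\begin{equation}\label{eq:local}
A_1(e^{-\xi^2/2})=\xi+E_1(\xi),\qquad A_2(e^{-\xi^2/2})=-\frac{\xi^3}3+E_2(\xi),
\end{equation}
where $E_1,E_2$ are even and holomorphic in the disk $|\xi|<2\sqrt\pi$.

\subsection{Airy integrals}

Differentiating the standard integral representations of $\Ai$ \cite[\S9.5]{DLMF} gives, for $A,B>0$,
\begin{equation}\label{eq:Airy}
-A^{-2/3}\Ai'(BA^{-1/3})=\frac1{2\pi\ii}\int_{\infty e^{-\pi\ii/4}}^{\infty e^{\pi\ii/4}}\xi\,e^{A\xi^3/3-B\xi}\,d\xi
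=\frac1\pi\int_0^\infty b\sin\Bigl(\frac{Ab^3}3+Bb\Bigr)\,db,
\end{equation}
where the last integral is improper. The function $-\Ai'$ is positive and decreasing on $[0,\infty)$, and
\begin{equation}\label{eq:Airyasymp}
-\Ai'(\sigma)\sim\frac{\sigma^{1/4}}{2\sqrt\pi}\,e^{-\frac23\sigma^{3/2}},\qquad\sigma\to\infty.
\end{equation}

\subsection{The limiting integrand}\label{subs:integrand}

Throughout the paper we write
\[
z=e^{-w},\qquad w_m=w+2\pi\ii m,\qquad \xi_m=\sqrt{2w_m},\qquad f(\xi)=\tfrac23\tau\xi^3-2x\xi.
\]
Then
\[
\mathcal E(z)=\mathcal G(z)\prod_{m\in\Z}\bigl(1-e^{f(\xi_m)}\bigr),\qquad
\mathcal G(z)=\frac{e^{xA_1(z)+\tau A_2(z)}}{\sqrt{1-z}}.
\]
As $m\to\pm\infty$ we have $\arg\xi_m\to\pm\pi/4$. Hence $|e^{f(\xi_m)}|\le Ce^{-c|m|^{3/2}}$, locally uniformly for $\re w\ge0$ and $x\in\C$. It follows that $\mathcal E$ is holomorphic in $0<|z|<1$ and entire in $x$, and that $\sqrt{1-z}\,\mathcal E(z)$ is continuous up to $|z|=1$. In particular $F_\tau$ is entire. By dominated convergence, the contour in \eqref{eq:F} may be taken to be the unit circle.

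\section{The transfer matrix and its linearization}\label{sec:transfer}

We work in the setting of Section~\ref{subs:LPP} and fix $k\ge1$.

\subsection{Level lines}

Define
\[
\mathcal X_i=\{y\in\Z^k\mid a_i\le y_1\le\dots\le y_k\le b_i\},\qquad
\omega_i(j,l)=\mathbf 1_{l=j}+\alpha_i\gamma_l\mathbf 1_{l<j}.
\]
Let $W_i\colon\C^{\mathcal X_i}\to\C^{\mathcal X_{i-1}}$ be the matrix with entries
\[
W_i(y,y')=\prod_{r=1}^k\omega_i(\bar y_r,y'_r),\qquad \bar y_r=\min\{y_r,b_i\},
\]
for $y\in\mathcal X_{i-1}$ and $y'\in\mathcal X_i$. Note that $\bar y\in\mathcal X_i$. Let $\Sigma\colon\C^{\mathcal X_0}\to\C^{\mathcal X_N}$ be the shift $\Sigma\varphi(y)=\varphi(y_1+N',\dots,y_k+N')$.

\begin{lemma}\label{lem:trace}
We have
\[
\sum_{c\,:\,L(\Shape)\le k}\ \prod_{i=1}^N\prod_{j=a_i}^{b_i-1}(\alpha_i\gamma_j)^{c(i,j)}=\Tr(W_1\cdots W_N\Sigma).
\]
\end{lemma}

\begin{proof}
For $(i,j)\in\Shape$, let $G(i,j)$ be the largest weight of a chain in $\Shape$ ending at $(i,j)$. It is finite, because only finitely many cells of $\Shape$ precede $(i,j)$. Set $G(i,j)=0$ for $j<a_i$. Since $b_{i-1}\ge b_i$, both predecessors of a cell of $\Shape$ lie in $\Shape$ or below it, and
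\[
c(i,j)=G(i,j)-\max\{G(i-1,j),\,G(i,j-1)\}.
\]
Thus $c\mapsto G$ is a bijection from environments to periodic functions $\Shape\to\N$ that increase weakly in both coordinates. Moreover $L(\Shape)=\max G$.

Suppose that $G\le k$. Encode column $i$ by $y^{(i)}\in\mathcal X_i$, where $y_r^{(i)}$ is the least $j\in[a_i,b_i)$ with $G(i,j)\ge r$, and $y^{(i)}_r=b_i$ if there is none. Write $y=y^{(i-1)}$ and $y'=y^{(i)}$. For $j\in[a_i,b_i)$ we have $G(i-1,j)\ge r$ if and only if $j\ge\bar y_r$. So $G$ increases weakly from column $i-1$ to column $i$ exactly when $y'_r\le\bar y_r$ for all $r$. In that case
\[
c(i,j)=\#\{r\mid y'_r=j<\bar y_r\},
\]
and the weight of column $i$ is $W_i(y,y')$. Periodicity means that $y_r^{(N)}=y_r^{(0)}-N'$ for all $r$. Summing over the columns gives the trace.
\end{proof}

\subsection{Linearization}

Define $J_i\colon\bigwedge^k\mathcal H_i\to\C^{\mathcal X_i}$ by
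\[
J_i(\phi_1\wedge\dots\wedge\phi_k)(y)=\det\bigl[D^{r-1}\phi_s(y_r)\bigr]_{r,s=1}^k.
\]

\begin{lemma}\label{lem:iso}
The map $J_i$ is an isomorphism.
\end{lemma}

\begin{proof}
The number $D^{r-1}\phi(y_r)$ is a linear combination of $\phi(y_r),\dots,\phi(y_r+r-1)$ whose last coefficient is nonzero. Hence the determinant is a nonzero multiple of $\det[\phi_s(y_r+r-1)]$ plus a combination of minors $\det[\phi_s(j_r)]$ with smaller $\sum_rj_r$. The map $y\mapsto\{y_r+r-1\}_{r=1}^k$ is a bijection from $\mathcal X_i$ to the $k$-element subsets of $\{a_i,\dots,b_i+k-1\}$. So $J_i$ is triangular with nonzero diagonal.
\end{proof}

\begin{proposition}\label{prop:intertwine}
The diagram \eqref{eq:diagram} commutes.
\end{proposition}

\begin{proof}
For $\phi\in\mathcal H_i$ set $D^{-1}\phi(j)=\sum_{a_i\le l<j}\gamma_l\phi(l)$, and let $\psi=\phi+\alpha_iD^{-1}\phi$, extended as in Definition~\ref{def:monodromy}. For $1\le r\le k$ and $a_i\le j'\le j\le b_i$, telescoping gives
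\begin{equation}\label{eq:telescope}
\sum_{l=j'}^{j}\omega_i(j,l)\,D^{r-1}\phi(l)=D^{r-1}\psi(j)-\alpha_iD^{r-2}\phi(j').
\end{equation}
Fix $y\in\mathcal X_{i-1}$ and consider
\[
W_iJ_i(\phi_1\wedge\dots\wedge\phi_k)(y)=\sum_{y'\in\mathcal X_i}\prod_{r=1}^k\omega_i(\bar y_r,y_r')\,\det\bigl[D^{r-1}\phi_s(y'_r)\bigr].
\]
Set $y_0'=a_i$ and sum over $y'_k,y'_{k-1},\dots,y'_1$ in this order. The variable $y_r'$ runs from $y'_{r-1}$ to $\bar y_r$. In a nonzero term this range is nonempty, because $\bar y$ is weakly increasing.

Apply \eqref{eq:telescope} to row $r$. If $r\ge2$, the subtracted term is $\alpha_i$ times row $r-1$ and does not affect the determinant. If $r=1$, it vanishes because $D^{-1}\phi(a_i)=0$. Thus the summation over $y'_r$ replaces row $r$ by $(D^{r-1}\psi_s(\bar y_r))_s$, which does not depend on the remaining variables. The whole sum equals
\[
\det\bigl[D^{r-1}\psi_s(\bar y_r)\bigr].
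\]

It remains to replace $\bar y$ by $y$. Suppose that $y_r>b_i$. Then $\bar y_r=\dots=\bar y_k=b_i$. Since $D^k\psi=0$ on $[b_i,\infty)$, the value $D^{r-1}\psi(y_r)$ equals $D^{r-1}\psi(b_i)$ plus a combination of $D^r\psi(b_i),\dots,D^{k-1}\psi(b_i)$, with coefficients independent of $\psi$. So $[D^{r-1}\psi_s(y_r)]$ is obtained from $[D^{r-1}\psi_s(\bar y_r)]$ by multiplying on the left by a unitriangular matrix. The two determinants agree, and the former is $J_{i-1}(\sfU_i\phi_1\wedge\dots\wedge\sfU_i\phi_k)(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The shift $\mathsf S$ commutes with $D$, so $\Sigma J_0=J_N\bigwedge^k\mathsf S$. By Lemma~\ref{lem:iso} and Proposition~\ref{prop:intertwine}, the matrix $W_1\cdots W_N\Sigma$ is similar to $\bigwedge^k\sfM_k$. The trace of the latter is $[z^k]\det(1+z\sfM_k)$, and Lemma~\ref{lem:trace} completes the proof.
\end{proof}

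\section{The flat case: proof and examples}\label{sec:flat}

Take $N'=N$, $a_i=1-i$, $b_i=T+1-i$, $\alpha_i=p^2$ and $\gamma_j=1$. Then $\Shape=\{1\le i+j\le T\}$. The function $G$ in the proof of Lemma~\ref{lem:trace} satisfies the recursion \eqref{eq:PNG} in the coordinates $(t,n)=(i+j,i-j)$, so $L(\Shape)=M_{N,T}$.

Using the coordinate $j-a_i$, identify every $\mathcal H_i$ with the functions on $\{0,\dots,T+k-1\}$. The shift $\mathsf S$ becomes the identity, and all the $\sfU_i$ become one matrix $\sfU$, given by
\[
\sfU\phi(j)=\psi(j+1),\qquad \psi(j)=\phi(j)+p^2\sum_{0\le l<j}\phi(l)\quad(0\le j<T+k),\qquad D^k\psi(T)=0.
\]
Thus $\sfM_k=\sfU^N$.

\subsection{The one-particle spectrum}

\begin{lemma}\label{lem:charpoly}
We have $\det(\lambda-\sfU)=\lambda\,\chi_{k,T}(\lambda)$.
\end{lemma}

\begin{proof}
Let $\lambda=(1-pv)(1-p/v)$ with $v\ne\pm1$. For all $j\ge0$ set
\[
\phi(j)=\frac{v(1-pv)^j-v^{-1}(1-p/v)^j}{v-v^{-1}},\qquad
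\widetilde\psi(j)=\phi(j)+p^2\sum_{0\le l<j}\phi(l).
\]
Summing two geometric series gives
\[
\widetilde\psi(j+1)=\frac{(v-p)(1-pv)^{j+1}-(v^{-1}-p)(1-p/v)^{j+1}}{v-v^{-1}}=\lambda\phi(j).
\]
The function $\psi$ in the definition of $\sfU\phi$ agrees with $\widetilde\psi$ for $j<T+k$, while $\psi(T+k)=\widetilde\psi(T+k)-D^k\widetilde\psi(T)$. Hence $(\lambda-\sfU)\phi$ vanishes in every coordinate except the last, where it equals
\[
D^k\widetilde\psi(T)=\lambda\,D^k\phi(T-1)=\lambda\chi(\lambda).
\]
Deleting the last row and the first column of $\lambda-\sfU$ leaves a triangular matrix with diagonal entries $-1$, so the corresponding cofactor is $1$. Since $\phi(0)=1$, Cramer's rule gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Formula \eqref{eq:exact1} follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:charpoly}, because the additional eigenvalue $0$ does not change $e_k$.

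For $Z\ne0$ we have $\prod_{\mu^N=Z}(1-\lambda/\mu)=1-\lambda^N/Z$ and $\prod_{\mu^N=Z}(-\mu)=-Z$. Therefore
\[
\prod_{\mu^N=Z}\frac{(-1)^k\chi(\mu)}{\mu^{T-1}}=(-Z)^k\prod_{j=1}^{k+T-1}\Bigl(1-\frac{\lambda_j^N}{Z}\Bigr).
\]
The constant term of this Laurent polynomial in $Z$ is $e_k(\lambda_1^N,\dots,\lambda_{k+T-1}^N)$. Put $Z=(1-p)^{2N}z$ and $\mu=(1-p)^2u$. By \eqref{eq:chi},
\[
\frac{(-1)^k\chi(\mu)}{\mu^{T-1}}=\frac{(p/v)^k}{(1-pv)^{T-1}(1-v^2)}\left(1-v^{2k+2}\Bigl(\frac{1-pv}{1-p/v}\Bigr)^{T-1}\right),\qquad v=v(u).
\]
Distributing $(1-p^2)^{NT}$ among the $N$ factors gives \eqref{eq:exact2}. \qed

\subsection{Examples}

\begin{example}
For $T=1$ there are $k$ roots. Taking $v=p$ in \eqref{eq:chi} shows that their product is $(1-p^{2k+2})/(1-p^2)$. So \eqref{eq:exact1} gives $(1-p^{2k+2})^N$, the distribution function of the maximum of $N$ independent geometric variables.
\end{example}

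\begin{example}
For $T=2$ and $k=1$ we find $\chi(\lambda)=\lambda^2-(1+2p^2)\lambda+p^4$. This is the characteristic polynomial of $\left(\begin{smallmatrix}1&p^2\\1&0\end{smallmatrix}\right)^2$. Indeed, $M_{N,2}\le1$ means that $c$ is the indicator of an independent set in a cycle of length $2N$.
\end{example}

\section{The relaxation time scale}\label{sec:limit}

In this section we prove the convergence in Theorem~\ref{thm:limit}. The positive constants $c,C$ may depend on $p$, $x$ and $\tau$.

\subsection{Two auxiliary functions}

Equation \eqref{eq:v} reads $v+v^{-1}=2+(1-p)^2(1-u)/p$. The right-hand side has real part greater than $2$ when $|u|<1$. So $v(u)$ is holomorphic in the unit disk, has positive real part, and extends continuously to the boundary, with $v(0)=p$ and $v(1)=1$. Define
\[
\eta(u)=-\log v(u),\qquad H(u)=-\frac{2p}{1-p}\,\eta(u)+2\log\frac{1-pv(u)}{1-p}.
\]
Both functions vanish at $u=1$. Set $\varrho=(1-p)^2/(1+p)^2$ and $Q(u)=\sqrt{1-u}\,\sqrt{1-\varrho u}$.

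\begin{lemma}\label{lem:aux}
Write $\eta(u)=\eta(0)-\sum_{n\ge1}\eta_nu^n/n$ and $H(u)=H(0)+\sum_{n\ge1}H_nu^n/n$. The following hold.
\begin{enumerate}
\item[(I)] We have $p(v^{-1}-v)=(1-p^2)Q$ and $|\eta(u)|\le C|1-u|^{1/2}$.
\item[(II)] We have $H_n>0$ for all $n\ge1$, and as $n\to\infty$,
\[
\eta_n\sim\frac{1-p}{2\sqrt{\pi p}}\,n^{-1/2},\qquad H_n\sim\frac{1+p}{4\sqrt{\pi p}}\,n^{-3/2}.
\]
\item[(III)] As $t\to0$ with $\re t>0$,
\[
\eta(e^{-t})=\frac{1-p}{\sqrt p}\,t^{1/2}(1+O(t)),\qquad H(e^{-t})+t=\frac{1+p}{3\sqrt p}\,t^{3/2}(1+O(t)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (I) follows by squaring both sides and comparing them at $u=0$. Differentiating $2\cosh\eta=v+v^{-1}$ then gives $\eta'=-\sqrt\varrho/Q$. Moreover,
\[
\frac{2pv}{1-pv}-\frac{2p}{1-p}=\frac{2p(v-p)}{(1-p)^2u}-\frac{2p}{1-p}=\frac{1-u-Q}{u\sqrt\varrho},
\]
and $H'$ is $\eta'$ times this quantity. Hence
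\begin{equation}\label{eq:derivs}
\sum_{n\ge1}\eta_nu^n=\frac{u\sqrt\varrho}{Q},\qquad
\sum_{n\ge1}H_nu^n=1-\sqrt{\frac{1-u}{1-\varrho u}}=1-\sqrt{1-\frac{(1-\varrho)u}{1-\varrho u}}.
\end{equation}
The last expression shows that $H_n>0$. Since $\sqrt{1-\varrho u}$ is holomorphic and nonzero beyond the unit circle, the asymptotics in (II) follow from those of the coefficients of $(1-u)^{\mp1/2}$ and from $\sqrt{1-\varrho}=2\sqrt p/(1+p)$. Integrating $\eta'$ and $H'$ from $u=1$ gives (III) and the bound in (I).
\end{proof}

\subsection{Convergence of the integrand}

\begin{proposition}\label{prop:convergence}
Under \eqref{eq:scaling}, let $k=\lfloor(pT+x\sqrt{2pN})/(1-p)\rfloor$. The product over $u^N=z$ in \eqref{eq:exact2} converges to $\mathcal E(z)$ uniformly on $|z|=e^{-1}$. Consequently $\Prob(M_{N,T}\le k)\to F_\tau(x)$.
\end{proposition}

\begin{proof}
Set
\[
\kappa=k+1-\frac{p(T-1)}{1-p}=\frac{x\sqrt{2pN}}{1-p}+O(1).
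\]
By Lemma~\ref{lem:aux}(I), the bracket in \eqref{eq:exact2} equals $P(u)(1-R(u))$, where
\[
P(u)=\frac{e^{\kappa(\eta(u)-\eta(0))-\frac{T-1}2(H(u)-H(0))}}{Q(u)},\qquad
R(u)=u^{1-T}e^{(T-1)H(u)-2\kappa\eta(u)}.
\]

Summing a power series over the $N$-th roots of $z$ retains the terms whose degree is divisible by $N$. Thus
\[
\prod_{u^N=z}P(u)=\frac1{\sqrt{1-z}\,\sqrt{1-\varrho^Nz}}\exp\left(-\sum_{m\ge1}\Bigl(\kappa\eta_{mN}+\frac{T-1}2H_{mN}\Bigr)\frac{z^m}m\right).
\]
By Lemma~\ref{lem:aux}(II), the numbers $\kappa\eta_{mN}$ and $\frac{T-1}2H_{mN}$ are uniformly bounded. They converge to $x(2\pi m)^{-1/2}$ and $\tau(2\pi m^3)^{-1/2}$, respectively. Hence this product converges uniformly to $\mathcal G(z)$.

Now write $z=e^{-w}$ with $\re w=1$ and $|\im w|\le\pi$. The $N$-th roots of $z$ are $u_m=e^{-w_m/N}$, where $m$ runs over the integers with $-\pi N<\im w_m\le\pi N$. For fixed $m$, Lemma~\ref{lem:aux}(III) with $t=\xi_m^2/(2N)$ gives $R(u_m)\to e^{f(\xi_m)}$, uniformly in $w$. It suffices to prove the summable bound
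\begin{equation}\label{eq:Rbound}
|R(u_m)|\le Ce^{-c|m|^{3/2}}.
\end{equation}
We have
\[
\log|R(u_m)|=(T-1)\Bigl(H(e^{-1/N})+\frac1N\Bigr)-2\kappa\re\eta(u_m)-(T-1)\bigl(H(e^{-1/N})-\re H(u_m)\bigr).
\]
The first term is $O(1)$ by Lemma~\ref{lem:aux}(III), and the second is $O(|w_m|^{1/2})$ by Lemma~\ref{lem:aux}(I).

For the third term, let $m\ne0$ and $\varphi=|\im w_m|/N\in[\pi/N,\pi]$. Lemma~\ref{lem:aux}(II) gives $H_n\ge cn^{-3/2}$ for all $n$, so
\[
H(e^{-1/N})-\re H(u_m)=\sum_{n\ge1}\frac{H_n}n\,e^{-n/N}(1-\cos n\varphi)\ge c\,\varphi^2\sum_{n\le\pi/\varphi}n^{-1/2}\ge c\,\varphi^{3/2}.
\]
Since $T\asymp N^{3/2}$, this proves \eqref{eq:Rbound}.
\end{proof}

\section{The dual formula}\label{sec:dual}

\subsection{Analytic dependence on $x$}

For real $t>0$, let $\beta(t)$ be the positive solution of $\theta(b)=t$, and set
\[
r(t)=\beta(t)\beta'(t)=\frac{\pi\beta(t)}{x+\tau\beta(t)^2}.
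\]

\begin{lemma}\label{lem:analytic}
The product \eqref{eq:Pi} converges locally uniformly for $z\in\C\setminus\{0\}$, and the limit \eqref{eq:K} exists. Both are real analytic functions of $x\in\R$.
\end{lemma}

\begin{proof}
The number $t^{-1/3}\beta(t)$ is the positive root of $\tilde xb+\tau b^3/3=\pi$, where $\tilde x=xt^{-2/3}$. This root is simple for every real $\tilde x$. So each real $x_0$ has a complex neighborhood on which $\beta(t)$ and $r(t)$ are holomorphic in $x$ for all $t\ge1$. On this neighborhood, uniformly,
\[
\beta(t)\sim(3\pi t/\tau)^{1/3},\qquad r(t)=O(t^{-1/3}),\qquad r'(t)=O(t^{-4/3}).
\]

We have $(\beta_j^\pm)^2\sim e^{\mp2\pi\ii/3}\beta_j^2$. The product of the last two factors in \eqref{eq:Pi} is symmetric in $\beta_j^+$ and $\beta_j^-$, and hence holomorphic in $x$. This proves the claims about $\Pi$.

In \eqref{eq:K}, substitute $t=\theta(b)$ for $b\ge\beta_1$ and integrate by parts. Writing $\{t\}$ for the fractional part, we obtain
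\[
K=\int_0^{\beta_1}b\Bigl(\frac12-\theta(b)\Bigr)db-\frac12\int_1^\infty\{t\}(1-\{t\})\,r'(t)\,dt.
\]
The last integral converges absolutely and uniformly on the same neighborhood.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dual}}

By Lemma~\ref{lem:analytic} and Section~\ref{subs:integrand}, it suffices to treat $x>0$. Consider
\[
S(w)=\frac{\sinh(x\xi-\tau\xi^3/3)}{\xi}=\frac{\sin\pi\theta(b)}{b},\qquad w=\frac{\xi^2}2=-\frac{b^2}2.
\]
It is an entire function of $w$ of order $3/2$. Its zeros are simple. They are the negative numbers $-\beta_j^2/2$, the number $3x/(2\tau)$, and the numbers $-(\beta_j^\pm)^2/2$, which satisfy
\begin{equation}\label{eq:realpart}
\re\Bigl(-\frac{(\beta_j^\pm)^2}2\Bigr)=\frac{3x}{2\tau}+\frac{\beta_j^2}4.
\end{equation}

We work in the strip $0<\re w<3x/(2\tau)$. If $\xi=\sqrt{2w}=\xi'+\ii\xi''$, then
\[
\re f(\xi)=-2\xi'\Bigl(x-\frac{\tau\xi'^2}3+\tau\xi''^2\Bigr)\le-2\xi'\Bigl(x-\frac{2\tau}3\re w\Bigr)<0.
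\]
Thus, in the strip, every factor of the infinite products in $\mathcal E$ and $\Pi$ has the form $1-\varepsilon$ with $|\varepsilon|<1$. Define $\log\mathcal E$ and $\log\Pi$ by adding the principal logarithms of these factors, with $\log\mathcal G=xA_1+\tau A_2-\frac12\log(1-z)$. Both are holomorphic and $2\pi\ii$-periodic in $w$.

We compare their third derivatives in $w$. Formula \eqref{eq:Lipschitz} with $s=5/2$, $3/2$ and $3$ gives
\[
\partial_w^3\log\mathcal G=\sum_{m\in\Z}\partial_w^3\Bigl(x\xi_m-\frac{\tau\xi_m^3}3-\log\xi_m\Bigr).
\]
Also $1-e^{f(\xi)}=2\xi\,e^{-x\xi+\tau\xi^3/3}S(w)$. Together with Hadamard's factorization of $S$, this yields
\[
\partial_w^3\log\mathcal E=\sum_{m\in\Z}(\log S)'''(w_m)=\sum_{m\in\Z}\ \sum_{S(w_*)=0}\frac2{(w_m-w_*)^3}.
\]
The three zeros with index $j$ have modulus of order $j^{2/3}$, and their arguments tend to $\pi$ and $\pm\pi/3$. So the double sum is dominated by a multiple of $\sum_{m,j}(1+|m|+j^{2/3})^{-3}<\infty$, and we may sum over $m$ first. For either choice of sign,
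\[
\sum_{m\in\Z}\frac2{(w_m-w_*)^3}=\partial_w^3\log\bigl(1-e^{\pm(w-w_*)}\bigr).
\]
Choosing the minus sign for the negative zeros and the plus sign for the others gives exactly the factors of $\Pi$. Hence $\log\mathcal E-\log\Pi$ is a polynomial in $w$. Being periodic, it is constant.

To find the constant, average over a circle $|z|=e^{-w_0}$ with $0<w_0<3x/(2\tau)$. The averages of $\log\Pi$ and $\log\mathcal G$ vanish. The remaining average is
\[
\frac1{2\pi\ii}\int_{w_0+\ii\R}\log\bigl(1-e^{f(\sqrt{2w})}\bigr)\,dw=-\sum_{n\ge1}\frac1n\cdot\frac1{2\pi\ii}\int_{\infty e^{-\pi\ii/4}}^{\infty e^{\pi\ii/4}}\xi\,e^{nf(\xi)}\,d\xi.
\]
The expansion is justified because $|e^f|$ is integrable and bounded away from $1$ on the line. By \eqref{eq:Airy} with $A=2n\tau$ and $B=2nx$, the constant is $-\widetilde K$, where $\widetilde K$ is the right-hand side of \eqref{eq:KAiry}. The second integral in \eqref{eq:Airy} gives
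\[
\widetilde K=\sum_{n\ge1}\int_0^\infty r(t)\,\frac{\sin2\pi nt}{\pi n}\,dt.
\]
Here $r$ vanishes at $0$ and at $\infty$, and $r'$ is integrable. The series of primitives $\sum_n(1-\cos2\pi nt)/(2\pi^2n^2)$ converges uniformly to $\frac12\{t\}(1-\{t\})$. Integrating by parts, summing, and integrating back gives
\[
\widetilde K=\int_0^\infty r(t)\Bigl(\frac12-\{t\}\Bigr)dt=K.
\]
This completes the proof. \qed

\subsection{Tail bounds}

\begin{corollary}\label{cor:tails}
The following bounds hold.
\begin{enumerate}
\item[(I)] For $x,\tau>0$ we have $|e^KF_\tau(x)-1|\le e^{\Lambda}-1$, where
\[
\Lambda=\frac{x+\tau}{\sqrt{2\pi}}\Bigl(1+\frac{2x+4\tau}{\sqrt\pi}\Bigr)e^{-3x/(2\tau)}.
\]
\item[(II)] For fixed $\tau$, as $x\to-\infty$,
\[
F_\tau(x)\le\exp\Bigl(-\frac{2\sqrt3}{5\pi}\,\tau^{-3/2}|x|^{5/2}+O(|x|^{3/2})\Bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\Pi(z)=\prod_j(1-zX_j)\prod_l(1-z^{-1}Y_l)$. Its constant term is $\sum_{m\ge0}e_m(X)e_m(Y)$, which differs from $1$ by at most $\exp(\sum|X_j|\sum|Y_l|)-1$. For $x>0$ and any positive decreasing function $\varphi$ we have $\sum_{j\ge1}\varphi(\beta_j)\le\int_0^\infty\varphi(b)\theta'(b)\,db$. With \eqref{eq:realpart}, this gives
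\[
\sum_j|X_j|\le\frac{x+\tau}{\sqrt{2\pi}},\qquad
\sum_l|Y_l|=e^{-3x/(2\tau)}\Bigl(1+2\sum_{j\ge1}e^{-\beta_j^2/4}\Bigr)\le e^{-3x/(2\tau)}\Bigl(1+\frac{2x+4\tau}{\sqrt\pi}\Bigr).
\]
This proves (I).

Now let $x<0$ and $b_*=\sqrt{3|x|/\tau}$, the positive zero of $\theta$. In this case $r$ is decreasing on $(0,\infty)$, so the part of \eqref{eq:K} with $b\ge b_*$ is nonnegative. Therefore
\[
K\ge-\int_0^{b_*}b\,\theta(b)\,db=\frac{2\sqrt3}{5\pi}\,\tau^{-3/2}|x|^{5/2}.
\]
We bound $\Pi$ on the circle $|z|=e^{b_*^2/2}$. We have $\beta_j>b_*$. If the roots $\beta_j^\pm$ are real, they lie in $(-b_*,0)$, and otherwise \eqref{eq:realpart} holds. So all the numbers $zX_j$ and $z^{-1}Y_l$ have modulus at most $1$.

There are $O(|x|^{3/2})$ indices $j$ with $\beta_j\le2b_*$. For every other $j$, the three corresponding moduli are at most $e^{-\beta_j^2/4}$. These have a bounded sum, because $\beta_j\ge(3\pi j/\tau)^{1/3}$. Hence $|\Pi(z)|\le e^{O(|x|^{3/2})}$, which proves (II).
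\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Proposition~\ref{prop:convergence} gives the convergence, and it shows that $F_\tau$ is nondecreasing with values in $[0,1]$. Analyticity was noted in Section~\ref{subs:integrand}. As $x\to\infty$ we have $K\to0$ by \eqref{eq:KAiry}, so $F_\tau(x)\to1$ by Corollary~\ref{cor:tails}(I). As $x\to-\infty$ we have $F_\tau(x)\to0$ by Corollary~\ref{cor:tails}(II).
\end{proof}

\section{The Gumbel and Gaussian limits}\label{sec:crossover}

\subsection{Short times}

\begin{proof}[Proof of Theorem~\ref{thm:crossover}(I)]
Let $\sigma=\sigma_\tau+s\sigma_\tau^{-1/2}$ and $x=2^{-2/3}\tau^{1/3}\sigma$. Then $x>0$ for small $\tau$, and $x\to0$. By Corollary~\ref{cor:tails}(I), $F_\tau(x)=e^{-K}(1+o(1))$. The terms with $n\ge2$ in the sum in \eqref{eq:KAiry} contribute $O(|\Ai'(2^{2/3}\sigma)|)=o(|\Ai'(\sigma)|)$. Hence, by \eqref{eq:Airyasymp},
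\[
K=(1+o(1))\,\frac{\Ai'(\sigma)}{\Ai'(\sigma_\tau)}\longrightarrow e^{-s}. \qedhere
\]
\end{proof}

\subsection{Long times}

For large $\tau$ only one factor of the product in \eqref{eq:F} matters. Its effect is to continue the polylogarithms through their branch point at $z=1$. This continuation is familiar from the work of Derrida and Appert \cite{DA} and from the analysis of the one-point law in \cite{BLS}. Set
\[
g(z)=A_2(z)-A_1(z)=\frac1{\sqrt{2\pi}}\sum_{n\ge2}\frac{n-1}{n^{5/2}}\,z^n,\qquad \ell(a)=2a-\frac43a^3.
\]
The coefficients of $g$ are positive and decreasing. We have $\ell(a)=2\re(\xi+\xi^3/3)$ for $\xi=a(1\pm\ii)$. By \eqref{eq:local}, the function $g(e^{-\xi^2/2})$ continues to the disk $|\xi|<2\sqrt\pi$ as
\[
\widehat g(\xi)=-\xi-\frac{\xi^3}3+\sum_{n\ge0}g_n\xi^{2n},\qquad
g_n=\frac{(-1)^n\bigl(\zeta(\frac32-n)-\zeta(\frac52-n)\bigr)}{\sqrt{2\pi}\,2^n\,n!}.
\]
To five decimal places,
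\[
g_0=0.50701,\qquad g_1=0.81239,\qquad g_2=0.06246,\qquad g_3=-0.00152.
\]

\begin{lemma}\label{lem:path}
Let $d=\sqrt{\pi/2}$. Then $\re\widehat g\le-0.01$ on the polygonal path from $d(1+\ii)$ through $d(-1+\ii)$ to $\sqrt\pi(-1+\ii)$, and on its complex conjugate.
\end{lemma}

\begin{proof}
The coefficients of $\widehat g$ are real, so it suffices to treat the upper path.

On the first segment, $\xi=a+\ii d$ with $|a|\le d$, and $|\xi|^2\le\pi$. For half-integers $s>1$, the functional equation gives $|\zeta(1-s)|=\sqrt2\,(2\pi)^{-s}\Gamma(s)\zeta(s)$. Hence for $n\ge4$,
\[
|g_n|\pi^n\le4^{-n}\sqrt2\,\Bigl(\frac{\Gamma(7/2)\zeta(7/2)}{24}+2\pi\,\frac{\Gamma(5/2)\zeta(5/2)}{24}\Bigr)\le4^{-n}.
\]
These terms contribute less than $0.006$ in total. The term $g_3\re\xi^6$ is positive only when $|\arg\xi-\pi/2|<\pi/12$. There $|\xi|^2<1.7$, so it is less than $0.008$.

The remaining terms have real part
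\[
q(a)=\Bigl(g_0-\frac\pi2g_1+\frac{\pi^2}4g_2\Bigr)+\Bigl(\frac\pi2-1\Bigr)a+(g_1-3\pi g_2)a^2-\frac{a^3}3+g_2a^4.
\]
On $[-d,d]$ the odd part of $q$ has the sign of $a$, so $q(a)\le q(|a|)$. On $[0,d]$ we have $q'''=24g_2a-2<0$, while $q'(0)>0$ and $q'(d)>0.05$. Thus $q$ increases on $[0,d]$, and
\[
q(a)\le q(d)=g_0+d\Bigl(\frac\pi3-1\Bigr)-\pi^2g_2<-0.05.
\]
This gives $\re\widehat g<-0.03$ on the first segment.

On the second segment, $\xi=-a(1-\ii)$ with $d\le a\le\sqrt\pi$. The point $z=e^{-\xi^2/2}=e^{\ii a^2}$ satisfies $|1-z|\ge\sqrt2$, and $\re\widehat g(\xi)=\re g(z)+\ell(a)$. Abel summation gives
\[
|g(z)|\le\frac{2\cdot2^{-5/2}}{\sqrt{2\pi}\,|1-z|}<0.1,
\]
whereas $\ell(a)\le\ell(d)<-0.11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossover}(II)]
Write $x=-\tau+\delta$ with $\delta=2^{-1/2}\pi^{1/4}s\sqrt\tau$, so that $\mathcal G=e^{\tau g+\delta A_1}/\sqrt{1-z}$. We integrate \eqref{eq:F} over the unit circle, with $w\in\ii[-\pi,\pi]$.

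\emph{Reduction to one factor.} On this contour $\xi_m=a(1\pm\ii)$ with $a=|w_m|^{1/2}$, and $\re f(\xi_m)=\tau\ell(a)-2\delta a$. For $m\ne0$ we have $a\ge\sqrt\pi$ and $\ell(a)\le-2.1a$. Hence $\prod_{m\ne0}(1-e^{f(\xi_m)})=1+O(e^{-3\tau})$. Since $\ell<0.95$ on $[0,\infty)$ and $|g|\le g(1)<0.51$, we also have
\[
\bigl|\mathcal G(z)\bigl(1-e^{f(\xi_0)}\bigr)\bigr|\le Ce^{3\tau/2}\,|1-z|^{-1/2}.
\]
The mean of $\mathcal G$ over the unit circle is $\mathcal G(0)=1$. Therefore
\[
F_\tau(x)=1-I+o(1),\qquad I=\frac1{2\pi\ii}\int_{-\pi\ii}^{\pi\ii}\mathcal G(e^{-w})\,e^{f(\xi_0)}\,dw.
\]

\emph{Continuation through the branch point.} By \eqref{eq:local}, the function $\Omega(\xi)=\xi\,\mathcal G(e^{-\xi^2/2})$ continues holomorphically to $|\xi|<2\sqrt\pi$. There it equals $e^{-f(\xi)/2}$ times an even function, so $\Omega(\xi)e^{f(\xi)}=\Omega(-\xi)$. It follows that
\[
I=\frac1{2\pi\ii}\int_{\sqrt\pi(-1-\ii)}^{\sqrt\pi(-1+\ii)}\Omega(\xi)\,d\xi.
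\]
Deform this contour into the two paths of Lemma~\ref{lem:path}, joined by the segment from $d(1-\ii)$ to $d(1+\ii)$. On the two paths, $|\Omega|\le Ce^{\tau\re\widehat g+C\sqrt\tau}\to0$.

In the variable $z$, the joining segment is a curve from $\ii$ to $-\ii$ in the right half of the unit disk, and $\Omega\,d\xi=-\mathcal G\,dz/z$. Move it to the imaginary axis. The pole at $z=0$ contributes half a residue, so
\[
I=\frac12+\frac1\pi\int_0^1\im\mathcal G(\ii t)\,\frac{dt}t+o(1).
\]

\emph{The Gaussian integral.} For $0\le t\le1$, the series for $\re g(\ii t)$ is alternating with decreasing terms, so $\re g(\ii t)\le-ct^2$. Moreover $\im g(\ii t)=O(t^3)$ and $\re A_1(\ii t)=O(t^2)$. Hence, for large $\tau$,
\[
|\im\mathcal G(\ii t)|\le C(\sqrt\tau\,t+\tau t^3)\,e^{-c\tau t^2}.
\]
Near $z=0$ we have $g(z)=z^2/(8\sqrt\pi)+O(z^3)$ and $A_1(z)=-z/\sqrt{2\pi}+O(z^2)$. The substitution $t=2\pi^{1/4}\tau^{-1/2}r$ therefore gives $\mathcal G(\ii t)\to e^{-r^2/2-\ii sr}$. By dominated convergence,
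\[
F_\tau(x)\longrightarrow\frac12+\frac1\pi\int_0^\infty e^{-r^2/2}\,\frac{\sin sr}r\,dr=\frac1{\sqrt{2\pi}}\int_{-\infty}^se^{-r^2/2}\,dr. \qedhere
\]
\end{proof}

\end{document}
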